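\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
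\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\tr}{tr}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Integral Chow motives of toric varieties]{Integral Chow motives of toric varieties\\ and Rost nilpotence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Merkurjev and Panin, separable algebras account for the $K$-motive of every smooth projective toric variety over an arbitrary field. The analogous statement for integral Chow motives can fail. We determine, in every dimension and over every field, exactly when it holds. The motive of a toric variety is a summand of a sum of Tate twists of projective homogeneous varieties if and only if the geometric Picard group is a summand of a permutation module. It is an Artin--Tate motive if and only if, in addition, there is a zero-cycle of degree one. We deduce the Rost nilpotence principle for all these varieties, and in particular for all toric varieties over the reals and over finite fields. For an arbitrary torus we determine the primes that occur as torsion in the Chow groups of its toric models. The main step shows that the motive of a toric model can be recovered from that of any stably birational one.
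\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection*{Toric varieties}
Let $k$ be a field, $k_s$ a separable closure, and $\g:=\Gal(k_s/k)$. Let $T$ be a $k$-torus of dimension $d$. By a {\em toric variety} under $T$ we mean a smooth projective $T$-variety $X$ containing a $T$-torsor $E$ as a dense open orbit. When $E$ is trivial, $X$ is called a {\em toric model}. Every torus has a toric model \cite{CTHS}. The variety $X_s:=X\times_k k_s$ is described by a fan, on which $\g$ acts through the {\em splitting group} $G$, the Galois group of the minimal splitting field of $T$.

\subsection*{$K$-motives and Chow motives}
When $T$ is split, $X$ is cellular and its Chow motive $M(X)$ is a sum of Tate motives. For arbitrary $T$, Merkurjev and Panin \cite{MP} proved that the $K$-motive of $X$ is a direct summand of the $K$-motive of a separable algebra, which can be taken commutative if $X$ is a toric model. Among Chow motives, commutative separable algebras correspond to {\em Artin--Tate motives}. These are the direct summands of finite sums $\bigoplus_j M(\Spec k_j)(i_j)$ with $k_j/k$ finite separable. General separable algebras correspond to Severi--Brauer varieties and their Weil restrictions, which are projective homogeneous. This leads to the following problem.

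\begin{question}\label{q:main}
For which toric varieties is the integral Chow motive an Artin--Tate motive? For which is it a direct summand of a sum of Tate twists of motives of projective homogeneous varieties?
\end{question}

$K$-theory does not answer this question, because a variety whose $K$-motive is a sum of unit motives need not have a Tate Chow motive. See Bernardara--Tabuada \cite{BT}, and Lin--Zhang--Zhang \cite{LZZ} for examples over $\bbC$. The closest earlier results that we know are the following.
\begin{itemize}
\item[(i)] Gille \cite{Gille} proved that a geometrically rational surface over a perfect field has an Artin--Tate motive if and only if it has a zero-cycle of degree one and its geometric Picard group is a summand of a permutation module.
\item[(ii)] Merkurjev \cite{Merkurjev} proved that, for a toric model of dimension at most three, the group $A_0(X)$ of classes of zero-cycles of degree zero is isomorphic to the group $T(k)/R$ of $R$-equivalence classes. This group can be nonzero, so $M(X)$ is not always Artin--Tate.
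\end{itemize}
Related results concern tori rather than their compactifications. Kahn \cite{Kahn} studied tori as sheaves with transfers, and Sala \cite{Sala} studied the Chow rings of their classifying stacks, including those of special tori.

\subsection*{Rost nilpotence}
A smooth projective variety $X$ satisfies the {\em Rost nilpotence principle} if every endomorphism of $M(X)$ that vanishes over some field extension is nilpotent. This is the basic tool for lifting motivic decompositions from a splitting field. It was proved by Rost for quadrics (see \cite{Brosnan}), by Chernousov--Gille--Merkurjev \cite{CGM} for projective homogeneous varieties, and by Gille \cite{Gille2} for geometrically rational surfaces. Rosenschon--Sawant \cite{RS} treat surfaces and birationally ruled threefolds in characteristic zero. We know of no general result for non-split toric varieties of higher dimension.

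\subsection*{Invertible modules}
Fix a subring $\Lambda\subset\bbQ$. Chow groups and Chow motives will have coefficients in $\Lambda$, the main case being $\Lambda=\bbZ$.

\begin{definition}\label{def:invertible}
A {\em permutation module} is a $\g$-module $\Lambda[\Omega]$, where $\Omega$ is a finite set with a continuous $\g$-action. A direct summand of a permutation module is called {\em invertible}.

For a toric variety $X$, consider the integers $m$ such that multiplication by $m$ on $\Pic(X_s)$ factors equivariantly through some $\bbZ[\Omega]$. They form an ideal containing $|G|$. We write $n(X)$ for its positive generator.
\end{definition}

Thus $\CH^1(X_s)=\Pic(X_s)\otimes\Lambda$ is invertible if and only if $n(X)\in\Lambda^\times$. The following facts are classical.
\begin{itemize}
\item[(a)] The $G$-lattice $\Pic(X_s)$ is flasque. Up to adding permutation lattices, it depends only on the stable birational class of $T$; see \cite{CTS,Vosk}.
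\item[(b)] Every flasque lattice over a group whose Sylow subgroups are cyclic is invertible; see Endo--Miyata \cite{EM} and \cite{CTS}.
\item[(c)] If $L/k$ is a finite Galois extension whose group has a non-cyclic Sylow subgroup, then $n(X)\neq1$ for the toric models of the norm one torus $R^1_{L/k}\bbG_m$; see \cite{EM,CTS}.
\item[(d)] Over an infinite field, $n(X)=1$ if and only if $T$ is retract rational; see Saltman \cite{Saltman}. We use this only to interpret the results.
\end{itemize}

\section{Statement of results}\label{sec:results}

Our first result compares the motives of two toric models. Its hypothesis involves only divisors, while its conclusion concerns cycles of every dimension.

\begin{theorem}\label{thm:compare}
Let $X$ and $X'$ be toric models of two $k$-tori, of possibly different dimensions. The following conditions are equivalent.
\begin{itemize}
\item[(i)] $\CH^1(X_s)$ is a direct summand of the sum of $\CH^1(X'_s)$ and a permutation module.
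\item[(ii)] $M(X)$ is a direct summand of a finite sum
$$M(X')\oplus\bigoplus_j M(X'_{k_j})(i_j)\,,$$
where the $k_j/k$ are finite separable and $1\leq i_j\leq\dim X$.
\end{itemize}
In particular, {\rm (ii)} holds whenever the two tori are stably birational.
\end{theorem}

The next two theorems answer Question~\ref{q:main}. For a field extension $K/k$, we write $\g_K$ for the image in $\g$ of the absolute Galois group of $K$, after choosing an embedding $k_s\subset K_s$.

\begin{theorem}\label{thm:main}
For a toric variety $X$, the following conditions are equivalent.
\begin{itemize}
\item[(i)] $\CH^1(X_s)$ is invertible.
\item[(ii)] $\CH^i(X_s)$ is invertible for every $i$.
\item[(iii)] $M(X)$ is a direct summand of a finite sum $\bigoplus_jM(Y_j)(i_j)$, where each $Y_j$ is a projective homogeneous variety under a semisimple group over a finite separable extension $k_j$ of $k$.
\item[(iv)] For every extension $K/k$ with $X(K)\neq\emptyset$, the map $\CH^\ast(X_K)\to\CH^\ast(X_s)^{\g_K}$ is bijective.
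\item[(v)] $\CH_0(X_K)$ is torsion-free for $K=k(X\times X)$.
\end{itemize}
When they hold, one can take $Y_j=Y_{k_j}$ in {\rm (iii)}, where $Y$ is a single product of Weil restrictions of Severi--Brauer varieties.
\end{theorem}

Each invertible module $N$ determines an Artin motive $M(N)$; see \S\ref{sec:motives}.

\begin{theorem}\label{thm:AT}
The motive of a toric variety $X$ of dimension $d$ is Artin--Tate if and only if $\CH^1(X_s)$ is invertible and $\deg:\CH_0(X)\to\Lambda$ is surjective. In this case
\begin{equation}\label{eq:AT}
M(X)\simeq\bigoplus_{i=0}^d M\big(\CH_i(X_s)\big)(i)\,.
\end{equation}
\end{theorem}

So Gille's criterion for surfaces holds for toric varieties of all dimensions. By fact (d), a toric model over an infinite field has an Artin--Tate integral motive exactly when it is retract rational.

\begin{theorem}\label{thm:Rost}
Let $X$ be a toric variety of dimension $d$ such that $\CH^1(X_s)$ is invertible. If $f\in\End(M(X))$ vanishes over some field extension of $k$, then $f^{d+1}=0$.
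\end{theorem}

\begin{remark}[Scope]
Theorems~\ref{thm:main} and \ref{thm:AT} settle Question~\ref{q:main} completely. Theorem~\ref{thm:Rost} gives Rost nilpotence for every toric variety after inverting $n(X)$. We do not prove it integrally when $n(X)>1$.
\end{remark}

The proof of Theorem~\ref{thm:compare} produces a factorization of the diagonal of $X$. After pull-back to a torsor under a quasi-trivial torus, a finite endomorphism of $X$ factors through an open subset of a vector bundle over $X'$. The cycles lost in this pull-back come from positive Tate twists of $X$ itself, and they disappear on iteration; see \S\ref{sec:torsors}.

\section{Applications}\label{sec:applications}

In this section $\Lambda=\bbZ$ unless we say otherwise.

\subsection*{Arbitrary tori}

\begin{theorem}\label{thm:primes}
Let $X$ be a toric variety of dimension $d$ with splitting group $G$, and let $p$ be a prime.
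\begin{itemize}
\item[(i)] There is an extension $K/k$ such that $X(K)\neq\emptyset$ and $\CH^\ast(X_K)$ has nonzero $p$-torsion if and only if $p$ divides $n(X)$.
\item[(ii)] If $p$ divides $n(X)$, then the Sylow $p$-subgroups of $G$ are not cyclic, and $p\leq d/2+1$.
\end{itemize}
In particular, the conditions of Theorem~\ref{thm:main} and Rost nilpotence hold for all toric varieties of dimension $d$ once the primes $p\leq d/2+1$ are inverted.
\end{theorem}

\begin{theorem}\label{thm:fg}
Assume that $k$ is finitely generated over its prime field. Let $X$ be a toric model of a torus that is stably birational to a torus of dimension at most three. Then all Chow groups of $X$ are finitely generated.
\end{theorem}

\subsection*{Splitting groups with cyclic Sylow subgroups}

\begin{theorem}\label{thm:Sylow}
For a finite Galois extension $L/k$, the following are equivalent.
\begin{itemize}
\item[(i)] All Sylow subgroups of $\Gal(L/k)$ are cyclic.
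\item[(ii)] Every toric model of a torus split by $L$ has an Artin--Tate motive.
\end{itemize}
When they hold, every toric variety under a torus split by $L$ satisfies Rost nilpotence.
\end{theorem}

\begin{example}[Finite fields]
Let $X$ be a toric variety over a finite field. The splitting group is cyclic, and $E$ is trivial by Lang's theorem. Hence \eqref{eq:AT} holds, and $\CH^\ast(X)$ is the subring of Frobenius invariants of $\CH^\ast(X_s)$. It is torsion-free and can be read off from the fan.
\end{example}

\begin{example}[Real toric varieties]
Rost nilpotence holds for every toric variety over $\bbR$. Suppose that $X$ is a toric model. Every $\bbZ[\bbZ/2]$-lattice is a sum of trivial, sign and regular lattices, and the sign lattice is not invertible. Therefore \eqref{eq:AT} becomes
$$M(X)\simeq\bigoplus_{i=0}^d\Big(M(\Spec\bbR)(i)^{\oplus a_i}\oplus M(\Spec\bbC)(i)^{\oplus b_i}\Big)\,,$$
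where $a_i$ is the trace of complex conjugation on $\CH_i(X_\bbC)$ and $a_i+2b_i$ is the rank of this group.
\end{example}

\subsection*{Retract rational tori}
The splitting group may be complicated even though $n(X)=1$.

\begin{example}[Permutohedral varieties]
Let $F$ be an \'etale $k$-algebra and $T=R_{F/k}\bbG_m/\bbG_m$. This torus is rational. So \eqref{eq:AT} holds for all of its toric models, for instance for the permutohedral variety twisted by $F$.
\end{example}

\begin{example}[Norm hypersurfaces]
Let $F/k$ be a separable extension of prime degree. By Colliot-Th\'el\`ene--Sansuc \cite{CTS2}, the flasque class of $R^1_{F/k}\bbG_m$ is invertible. Hence every smooth projective equivariant compactification of the hypersurface $N_{F/k}(x)=a$, with $a\in k^\times$, satisfies Rost nilpotence. For $a=1$ its motive is Artin--Tate.
\end{example}

Since every finite group is a Galois group, the implication (i)$\Rightarrow$(ii) of Theorem~\ref{thm:main} also gives a statement about fans.

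\begin{corollary}
Let a finite group $G$ act by lattice automorphisms on the fan of a smooth projective complex toric variety $X$. If $H^2(X,\bbZ)$ is a direct summand of a permutation $G$-lattice, then so is $H^{2i}(X,\bbZ)$ for every $i$.
\end{corollary}

\medbreak\noindent\textbf{Notations:}
Unadorned products are taken over $k$. A variety over a finite separable extension $k'$ of $k$ is also regarded as a $k$-variety. We write $\tr_{k'/k}$ for the push-forward along $Z_{k'}\to Z$, and $\Gamma_g$ for the class of the graph of a morphism $g$. We use the standard properties of Chow groups from \cite{Fulton}.

\section{Chow motives}\label{sec:motives}

We use covariant motives. For smooth projective $X$ and $Y$, with $X$ of pure dimension $d$, we have
\begin{equation}\label{eq:Hom}
\Hom(M(X)(i),M(Y)(j))=\CH_{d+i-j}(X\times Y)
\end{equation}
and $\CH_r(M(X)(i))=\CH_{r-i}(X)$. The composition of $a\in\CH^\ast(B\times Y)$ and $b\in\CH^\ast(Y\times Z)$ is
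$$b\circ a=(p_{13})_\ast(p_{12}^\ast a\cdot p_{23}^\ast b)\,.$$
This formula makes sense for every smooth $B$, proper or not. It commutes with flat pull-back in $B$. For a morphism $g:B\to Y$ it gives $b\circ\Gamma_g=(g\times\id)^\ast b$.

\subsection*{Artin--Tate motives}
Let $k'$ and $k''$ be finite separable extensions of $k$, with associated $\g$-sets $\Omega'$ and $\Omega''$. By \eqref{eq:Hom}, the group of morphisms from $M(\Spec k')(i)$ to $M(\Spec k'')(j)$ is $\Hom_\g(\Lambda[\Omega'],\Lambda[\Omega''])$ if $i=j$, and is zero otherwise. Hence $N\mapsto\CH_\ast(N_s)$ is an equivalence from Artin--Tate motives to graded invertible modules. Its inverse is written $\bigoplus N_i\mapsto\bigoplus M(N_i)(i)$. Moreover, for every Artin--Tate motive $N$ and every extension $K/k$, we have
\begin{equation}\label{eq:descent}
\CH_\ast(N_K)\stackrel{\sim}{\too}\CH_\ast(N_s)^{\g_K}\,.
\end{equation}
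This is clear for $N=M(\Spec k')(i)$, and it passes to sums and summands.

\subsection*{Chow groups over the separable closure}
Let $X$ be a toric variety. Then $X_s$ is cellular. So its Chow groups are free of finite rank, do not change under field extension, and satisfy Poincar\'e duality and the K\"unneth formula with any other variety.

They are generated by the classes of the orbit closures, which $\g$ permutes as it permutes the cones of the fan. Let $X_0$ be the toric model of $T$ with the same fan as $X$; it is the twist of $X$ by the inverse of the torsor $E$. Then $\CH^\ast(X_s)\simeq\CH^\ast((X_0)_s)$ as graded $\g$-modules.

Whether a module is invertible depends only on the image of $\g$ in its automorphism group. Indeed, the invariants of a permutation module under a normal subgroup form a permutation module. In particular, $n(X)$ does not change when $k$ is replaced by $k(X)$.

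\section{Torsors under quasi-trivial tori}\label{sec:torsors}

Let $\Omega$ be a finite $\g$-set. Let $\bbA_\Omega$ be the $k$-form of affine space whose coordinates $x_\omega$ over $k_s$ are permuted by $\g$ according to $\Omega$. The {\em quasi-trivial} torus $Q_\Omega$, with character lattice $\bbZ[\Omega]$, is the open subset of $\bbA_\Omega$ where no coordinate vanishes. It acts linearly on $\bbA_\Omega$.

For $I\subset\Omega$, let $k_I\subset k_s$ be the fixed field of the stabilizer of $I$. In the sums below, $I$ runs over representatives of the $\g$-orbits of {\em nonempty} subsets of $\Omega$. The stratification of $\bbA_\Omega$ indexed by these subsets is familiar from computations in the Grothendieck ring of varieties; see R\"okaeus \cite{Rokaeus}.

\begin{lemma}\label{lem:torsor}
Let $\pi:W\to X$ be a $Q_\Omega$-torsor over a smooth variety. There are classes $e_I\in\CH^{|I|}(X_{k_I})$ with the following property. For every smooth variety $Z$, the map
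$$(\pi\times\id)^\ast:\CH^r(X\times Z)\too\CH^r(W\times Z)$$
is surjective, and each element of its kernel has the form
$$\sum_I\tr_{k_I/k}(p_1^\ast e_I\cdot\beta_I)\qquad\text{with}\qquad\beta_I\in\CH^{r-|I|}(X_{k_I}\times Z)\,.$$
\end{lemma}

\begin{proof}
The variety $W$ is open in the vector bundle $\cV:=W\times^{Q_\Omega}\bbA_\Omega$ over $X$. Let $D$ be its reduced complement. By homotopy invariance and the localization sequence, $(\pi\times\id)^\ast$ is surjective, and its kernel consists of the classes whose pull-back to $\cV\times Z$ comes from $D\times Z$.

Let $\cV_I\subset\cV_{k_I}$ be the subbundle on which the coordinates indexed by $I$ vanish. Let $\cV_I^\circ\subset\cV_I$ be the open subset on which no other coordinate vanishes. The maps $\cV_I\to D$ are finite. Their restrictions $\cV_I^\circ\to D$ are locally closed immersions whose images partition $D$, as one checks over $k_s$. So every integral closed subvariety of $D\times Z$ is the birational image of a closed subvariety of some $\cV_I\times Z$. Hence the push-forward $\bigoplus_I\CH_\ast(\cV_I\times Z)\to\CH_\ast(D\times Z)$ is surjective.

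Every class on $\cV_I\times Z$ is the pull-back of a class $\beta_I$ on $X_{k_I}\times Z$. Its push-forward to $\cV_{k_I}\times Z$ is the pull-back of $p_1^\ast e_I\cdot\beta_I$, where $e_I$ is the top Chern class of the rank $|I|$ bundle $\cV_{k_I}/\cV_I$. Since $\tr_{k_I/k}$ commutes with flat pull-back, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:key}
Let $X$ and $Y$ be connected smooth projective varieties, with $\dim X=d$. Let $\nu:X\to X$ be a finite surjective morphism whose degree is invertible in $\Lambda$. Suppose that we are given
\begin{itemize}
\item a torsor $\pi:W\to X$ under a quasi-trivial torus $Q_\Omega$;
\item an open subset $W'$ of a vector bundle over $Y$;
\item morphisms $\rho:W\to W'$ and $h:W'\to X$ with $h\circ\rho=\nu\circ\pi$.
\end{itemize}
Then $M(X)$ is a direct summand of a finite sum $M(Y)\oplus\bigoplus_jM(Y_{k_j})(i_j)$, with $k_j/k$ finite separable and $1\leq i_j\leq d$.
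\end{proposition}

\begin{proof}
Let $q:W'\to Y$ be the projection and put $g:=q\circ\rho$. By homotopy invariance and localization, there are classes $a\in\CH^{\dim Y}(X\times Y)$ and $b\in\CH^d(Y\times X)$ such that
$$(\pi\times\id)^\ast a=\Gamma_g\qquad\text{and}\qquad(q\times\id)^\ast b=\Gamma_h\,.$$
They define morphisms $a:M(X)\to M(Y)$ and $b:M(Y)\to M(X)$. In $\CH^d(W\times X)$ we have
$$(\pi\times\id)^\ast(b\circ a)=b\circ\Gamma_g=(g\times\id)^\ast b=(\rho\times\id)^\ast\Gamma_h=\Gamma_{h\circ\rho}=(\pi\times\id)^\ast\Gamma_\nu\,.$$
Lemma~\ref{lem:torsor} therefore gives
\begin{equation}\label{eq:graph}
\Gamma_\nu=b\circ a+\sum_I\tr_{k_I/k}(p_1^\ast e_I\cdot\beta_I)\,,\qquad\beta_I\in\CH_{d+|I|}(X_{k_I}\times X)\,.
\end{equation}

Let $\epsilon_I\in\CH_{d-|I|}(X\times X_{k_I})$ be the push-forward of $e_I$ along the natural closed immersion $X_{k_I}\to X\times X_{k_I}$. By \eqref{eq:Hom}, we have morphisms
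$$M(X)\stackrel{\epsilon_I}{\too}M(X_{k_I})(|I|)\stackrel{\beta_I}{\too}M(X)\,.$$
By the projection formula, their composite is the term of \eqref{eq:graph} indexed by $I$. Moreover, the transpose of $\Gamma_\nu$ satisfies $\Gamma_\nu\circ{}^t\Gamma_\nu=\deg(\nu)\cdot\id$. Hence
\begin{equation}\label{eq:step}
M(X)\ \text{ is a direct summand of }\ M(Y)\oplus\bigoplus_IM(X_{k_I})(|I|)\,.
\end{equation}

We now iterate. Since $M(X_{k'})(i)=M(X)\otimes M(\Spec k')(i)$, we can tensor \eqref{eq:step} with $M(\Spec k')(i)$. This exhibits $M(X_{k'})(i)$ as a summand of the sum of $M(Y_{k'})(i)$ and finitely many motives $M(X_{k''})(i')$ with $i'>i$. Substitute this into \eqref{eq:step}, and repeat $d$ times. We find that $M(X)$ is a summand of a finite sum
$$M(Y)\oplus\bigoplus_jM(Y_{k_j})(i_j)\oplus\bigoplus_lM(X_{k'_l})(i'_l)\qquad\text{with }i_j\geq1,\ i'_l>d\,.$$
For $i>d$ and any $Z$, the group $\Hom(M(X),M(Z)(i))=\CH_{d-i}(X\times Z)$ is zero. So all terms with twist greater than $d$ can be omitted.
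\end{proof}

\section{Proof of Theorem~\ref{thm:compare}}\label{sec:compare}

We recall the quotient presentation of a toric model $X$; see Cox \cite{Cox}, and Merkurjev--Panin \cite[\S5]{MP} for non-split tori. Let $\Omega$ be the $\g$-set of rays of the fan and put $P:=Q_\Omega$. There is an exact sequence of tori
\begin{equation}\label{eq:flasque}
1\too S\too P\too T\too1\,,
\end{equation}
where $S$ has character lattice $\Pic(X_s)$. There is also an open subset $U\subset\bbA_\Omega$, containing $P$, such that $P\to T$ extends to an $S$-torsor $U\to X$. We write $[x]$ for the image in $X$ of a point $x$ of $U$.

Over $k_s$, the complement of $U$ is a union of coordinate subspaces. So, for $n\geq1$, the coordinatewise power map $x\mapsto x^n$ preserves $U$. It induces a finite morphism $\nu_n:X\to X$ of degree $n^{\dim X}$. We denote by $S'$, $P'$ and $U'$ the corresponding objects for $X'$.

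\subsection*{Implication (i)$\Rightarrow$(ii)}
Clear denominators in (i) and pass from lattices to tori. We obtain a quasi-trivial torus $Q$, a positive integer $n\in\Lambda^\times$, and homomorphisms
$$u':S\to S'\,,\qquad u:S\to Q\,,\qquad v':S'\to S\,,\qquad v:Q\to S$$
such that
\begin{equation}\label{eq:uv}
v'(u'(s))\cdot v(u(s))=s^n\,.
\end{equation}
Define
$$
\begin{array}{lcl}
W:=(U\times P'\times Q)/S\,, && s\cdot(x,y,z):=(sx,\,u'(s)y,\,u(s)z)\,,\\[2pt]
W':=(U\times U')/S'\,, && s'\cdot(x,y):=(v'(s')x,\,s'y)\,.
\end{array}
$$
The first projection $\pi:W\to X$ is a torsor under the quasi-trivial torus $P'\times Q$. The variety $W'$ is open in the vector bundle $(\bbA_\Omega\times U')/S'$ over $X'$. Since $v'$ takes values in $S$, the formula $h(x,y):=[x]$ defines a morphism $h:W'\to X$.

Consider the morphism
$$U\times P'\times Q\too U\times U'\,,\qquad(x,y,z)\mapsto(v(z)^{-1}x^n,\,y)\,.$$
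By \eqref{eq:uv}, it sends $s\cdot(x,y,z)$ to
$$\big(v(u(s))^{-1}s^n\,v(z)^{-1}x^n,\ u'(s)y\big)=u'(s)\cdot(v(z)^{-1}x^n,\,y)\,.$$
So it descends to a morphism $\rho:W\to W'$. Since $v(z)$ lies in $S$, we have $h(\rho(x,y,z))=[x^n]$, that is, $h\circ\rho=\nu_n\circ\pi$. Proposition~\ref{prop:key}, with $Y=X'$ and $\nu=\nu_n$, now gives (ii).

\subsection*{Implication (ii)$\Rightarrow$(i)}
Apply the additive functor $N\mapsto\CH_1(N_s)$. It sends $M(X'_{k_j})(i_j)$ to a permutation module if $i_j=1$, and to zero if $i_j>1$. So $\CH_1(X_s)$ is a summand of the sum of $\CH_1(X'_s)$ and a permutation module. Permutation modules are self-dual, and (i) follows by Poincar\'e duality.

The last assertion of the theorem follows from fact (a) of \S\ref{sec:intro}.\qed

\medbreak
Taking $X'=\Spec k$, the toric model of the trivial torus, we obtain:

\begin{corollary}\label{cor:model}
If $X$ is a toric model and $\CH^1(X_s)$ is invertible, then $M(X)$ is Artin--Tate.
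\end{corollary}

\section{Toric varieties without rational points}\label{sec:general}

In the three lemmas of this section, $X$ is a toric variety of dimension $d$ such that $\CH^1(X_s)$ is invertible. By Corollary~\ref{cor:model} applied to $X_0$, all the modules $\CH^i(X_s)$ are then invertible. We call an extension $K/k$ {\em good} if the map $\CH^\ast(X_K)\to\CH^\ast(X_s)^{\g_K}$ is bijective.

\begin{lemma}\label{lem:good}
Let $K/k$ be a field extension.
\begin{itemize}
\item[(i)] If $E(K)\neq\emptyset$, then $K$ is good.
\item[(ii)] If $K$ has good finite extensions $K_1,\ldots,K_m$ whose degrees generate the unit ideal of $\Lambda$, then $K$ is good.
\end{itemize}
\end{lemma}

\begin{proof}
In case (i), $X_K$ is a toric model, and invertibility is preserved by restriction to $\g_K$. So we can apply Corollary~\ref{cor:model} and \eqref{eq:descent} over $K$.

In case (ii), write $\sum\lambda_i[K_i:K]=1$ with $\lambda_i\in\Lambda$. A class $\alpha$ in the kernel vanishes over each $K_i$, so $\alpha=\sum\lambda_i\tr_{K_i/K}(\alpha_{K_i})=0$. A $\g_K$-invariant class $\overline\alpha$ comes from a class $\alpha_i$ over each $K_i$. The image of $\tr_{K_i/K}(\alpha_i)$ is $[K_i:K]\,\overline\alpha$, so $\sum\lambda_i\tr_{K_i/K}(\alpha_i)$ maps to $\overline\alpha$.
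\end{proof}

\begin{lemma}\label{lem:Y}
There is a product $Y$ of Weil restrictions of Severi--Brauer varieties such that, for every extension $K/k$,
$$X(K)\neq\emptyset\quad\Longrightarrow\quad Y(K)\neq\emptyset\quad\Longrightarrow\quad K\text{ is good}\,.$$
\end{lemma}

\begin{proof}
Consider the sequence \eqref{eq:flasque} for $X_0$, and put $n:=n(X)\in\Lambda^\times$. There are an \'etale $k$-algebra $F$ and homomorphisms $u:S\to R_{F/k}\bbG_m$ and $v:R_{F/k}\bbG_m\to S$ such that $v\circ u$ is the $n$-th power map. Let $e\in H^1(k,T)$ be the class of $E$, and let $\partial e\in H^2(k,S)$ be its boundary. Choose an Azumaya $F$-algebra $A$ representing
$$u_\ast(\partial e)\in H^2(k,R_{F/k}\bbG_m)=\Br(F)\,,$$
and put $Y:=R_{F/k}\mathrm{SB}(A)$. Then $Y(K)\neq\emptyset$ if and only if $u_\ast(\partial e_K)=0$.

The class $e$ vanishes over $k(X)=k(E)$, so there is a rational map $X\dashrightarrow Y$. Since $X$ is smooth and $Y$ is proper, the first implication follows from the Lang--Nishimura lemma.

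Now assume that $Y(K)\neq\emptyset$. Applying $v_\ast$, we get $\partial(ne_K)=0$. Since $H^1(K,P)=0$, it follows that $ne_K=0$. So the $T$-torsor $E_K/T[n]$, whose class is $ne_K$, has a rational point. The fibre over this point is a finite subscheme of $E_K$ of degree $n^d$. Hence $n^d$ is an integral combination of the degrees of finite extensions of $K$ over which $E$ has a point. By Lemma~\ref{lem:good}, $K$ is good.
\end{proof}

The last lemma adapts a standard argument for generically split varieties; compare Vishik--Zainoulline \cite{VZ}.

\begin{lemma}\label{lem:diagonal}
Let $Y$ be a geometrically connected smooth projective variety. Assume that $Y(k(X))\neq\emptyset$, and that every extension $K/k$ with $Y(K)\neq\emptyset$ is good. Then $M(X)$ is a direct summand of a finite sum $\bigoplus_jM(Y_{k_j})(i_j)$, with $k_j/k$ finite separable.
\end{lemma}

\begin{proof}
Choose a split surjection of graded $\g$-modules
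\begin{equation}\label{eq:surj}
\bigoplus_j\Lambda[\g/\g_j]\too\CH^\ast(X_s)\,.
\end{equation}
Let $\overline a_j$ be the image of the $j$-th generator, and let $k_j$ be the fixed field of $\g_j$. The field $k_j(Y)$ is good, so $\overline a_j$ is defined over it. Taking closures, we get a homogeneous class $a_j\in\CH^\ast(X\times Y_{k_j})$. By the K\"unneth formula, $a_j$ becomes over $k_s$ the sum of $\overline a_j\times1$ and of products $\alpha\times\beta$ with $\beta$ of positive codimension. So $a_j$ restricts to $\overline a_j$ on every geometric fibre over $Y_s$.

\smallskip
{\em Step 1: generators over a field.} Let $y\in Y(K)$. Each field factor $K'$ of $k_j\otimes_kK$ gives a point $y'\in Y_{k_j}(K')$, and hence a class
\begin{equation}\label{eq:gens}
\tr_{K'/K}\big((\id\times y')^\ast a_j\big)\in\CH^\ast(X_K)\,.
\end{equation}
The factors $K'$ correspond to the $\g_K$-orbits in $\g/\g_j$. The image of \eqref{eq:gens} in $\CH^\ast(X_s)$ is the image under \eqref{eq:surj} of the corresponding orbit sum. As \eqref{eq:surj} is split, it is surjective on $\g_K$-invariants. As $K$ is good, we conclude that the classes \eqref{eq:gens} generate $\CH^\ast(X_K)$.

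\smallskip
{\em Step 2: generators over a base.} Put $B:=Y\times X$. We claim that every class on $X\times B$ has the form
\begin{equation}\label{eq:form}
\sum_j\tr_{k_j/k}(p_{12}^\ast a_j\cdot p_{23}^\ast b_j)\qquad\text{with}\qquad b_j\in\CH^\ast(B_{k_j})\,.
\end{equation}
It suffices to treat the class of an integral subvariety $C\subset X\times B$. We use induction on the dimension of its image $Z\subset B$.

Let $K:=k(Z)$, and let $y\in Y(K)$ be given by the projection. The factors $K'$ of $k_j\otimes_kK$ are the function fields of the irreducible components $Z'$ of $Z_{k_j}$. The class $\tr_{k_j/k}(p_{12}^\ast a_j\cdot p_{23}^\ast[Z'])$ is the push-forward of a class on $X\times Z$, defined by the refined intersection product, whose restriction to $X_K$ is \eqref{eq:gens}. By Step 1, a linear combination of these classes on $X\times Z$ has the same restriction to $X_K$ as $[C]$. By localization, the difference is represented by a cycle lying over a proper closed subset of $Z$. The claim follows by induction.

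\smallskip
{\em Step 3: the diagonal.} Choose a rational map $\phi:X\dashrightarrow Y$. Let $C\subset X\times Y\times X$ be the closure of the set of points $(x,\phi(x),x)$. Then $(p_{13})_\ast[C]$ is the class of the diagonal of $X$. Write $[C]$ in the form \eqref{eq:form}, where we may take the $b_j$ homogeneous of the appropriate degrees. Pushing forward, we get $\id_{M(X)}=\sum_jb_j\circ a_j$. So the identity of $M(X)$ factors through $\bigoplus_jM(Y_{k_j})(i_j)$, for suitable integers $i_j$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:main}}
The implication (i)$\Rightarrow$(ii) was noted at the start of this section, and its converse is trivial. Lemma~\ref{lem:Y} gives (i)$\Rightarrow$(iv). Together with Lemma~\ref{lem:diagonal}, it gives (i)$\Rightarrow$(iii) and the last assertion. The Schubert classes form a Galois-stable basis of the geometric Chow groups of a projective homogeneous variety, so (iii)$\Rightarrow$(ii). The implication (iv)$\Rightarrow$(v) is clear.

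It remains to prove (v)$\Rightarrow$(i). We use the usual decomposition of the diagonal; compare Colliot-Th\'el\`ene's appendix to \cite{Gille}. Replace $k$ by $k(X)$, which does not affect (i). Then $X$ has a rational point $x$, and $\CH_0(X_{k(X)})$ is torsion-free. Let $\eta$ be the generic point of $X$. The zero-cycle $\eta-x$ on $X_{k(X)}$ has degree zero, so its class dies over a finite extension. It is therefore torsion, and hence zero. By localization,
$$[\Delta_X]=[X\times x]+\gamma\,,$$
where $\gamma$ is a cycle on $D\times X$ for some divisor $D\subset X$. For $\ell\in\CH^1(X_s)$ this gives $\ell=(p_1)_\ast(p_2^\ast\ell\cap\gamma)$. So the identity of $\CH^1(X_s)$ factors equivariantly through $\CH_{d-1}(D_s)$. This is the permutation module on the irreducible components of $D_s$, and (i) follows.\qed

\subsection*{Proof of Theorem~\ref{thm:AT}}
If $M(X)$ is Artin--Tate, then $\CH^1(X_s)$ is invertible, and \eqref{eq:descent} shows that the degree map is surjective.

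Conversely, assume these two conditions. For any $K/k$, the degrees of the closed points of $X_K$ generate the unit ideal of $\Lambda$. Their residue fields are good by Lemma~\ref{lem:Y}, so $K$ is good by Lemma~\ref{lem:good}. Lemma~\ref{lem:diagonal}, with $Y=\Spec k$, shows that $M(X)$ is Artin--Tate. Formula \eqref{eq:AT} follows from the equivalence of categories in \S\ref{sec:motives}.\qed

\subsection*{Proof of Theorem~\ref{thm:Rost}}
We use Rost's lemma \cite[Thm.~3.1]{Brosnan}: if an endomorphism $f$ of the motive of a $d$-dimensional smooth projective variety $X$ acts as zero on $\CH_\ast(X_{k(x)})$ for every scheme-theoretic point $x\in X$, then $f^{d+1}=0$.

Suppose that $f$ vanishes over some extension of $k$. Since $(X\times X)_s$ is cellular, $f$ vanishes over $k_s$. For every $x\in X$, Theorem~\ref{thm:main}(iv) shows that $\CH_\ast(X_{k(x)})$ injects into $\CH_\ast(X_s)$. So $f$ acts as zero on it, and Rost's lemma applies.\qed

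\section{Torsion primes and splitting groups}\label{sec:last}

\subsection*{Proof of Theorem~\ref{thm:primes}}
Apply Theorem~\ref{thm:main} with $\Lambda=\bbZ_{(p)}$. If $p\nmid n(X)$, condition (iv) excludes $p$-torsion over all fields $K$ with $X(K)\neq\emptyset$. If $p\mid n(X)$, condition (v) fails, so there is $p$-torsion over $k(X\times X)$. This proves (i).

Let $H$ be a Sylow $p$-subgroup of $G$, and suppose that it is cyclic. By facts (a) and (b) of \S\ref{sec:intro}, the identity of $\Pic(X_s)$ factors $H$-equivariantly through a permutation $H$-lattice. So multiplication by $[G:H]$ factors $G$-equivariantly through the induced lattice, and $p\nmid n(X)$.

Consequently, if $p\mid n(X)$, then $H$ is not cyclic and $p^2$ divides $|G|$. Since $G\subset\mathrm{GL}_d(\bbZ)$, Minkowski's bound gives
$$2\leq\sum_{j\geq0}\Big\lfloor\frac{d}{p^j(p-1)}\Big\rfloor\,.$$
This forces $d\geq2(p-1)$, which proves (ii). The last assertion follows from Theorems~\ref{thm:main} and \ref{thm:Rost}.\qed

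\subsection*{Proof of Theorem~\ref{thm:fg}}
By Theorem~\ref{thm:compare}, it suffices to treat a toric model $X'$ of a torus $T'$ of dimension at most three, over a finitely generated field $k'$. The groups $\CH^0(X')$ and $\CH^1(X')$ are finitely generated. The group $\CH^2(X')$ is a subquotient of $K_0(X')$ by \cite[Example~15.3.6]{Fulton}, and $K_0(X')$ is finitely generated by \cite{MP}. Finally, $A_0(X')\simeq T'(k')/R$ by \cite{Merkurjev}, and this group is finite by \cite{CTS}.\qed

\subsection*{Proof of Theorem~\ref{thm:Sylow}}
Assume (i). By facts (a) and (b), $n(X)=1$ for every toric variety $X$ under a torus split by $L$. Theorems~\ref{thm:AT} and \ref{thm:Rost} then give (ii) and Rost nilpotence. If (i) fails, fact (c) and Theorem~\ref{thm:AT} show that no toric model of $R^1_{L/k}\bbG_m$ has an Artin--Tate motive.\qed

\end{document}
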